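\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\title{Uncountably many homotopy classes of\\ stable Hamiltonian structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{definition}{Definition}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\id}{{\rm id}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Symp}{{\rm Symp}}
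\newcommand{\Sp}{{\rm Sp}}
\newcommand{\PSL}{PSL(2,\C)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\SHS}{\mathcal{SHS}}
\begin{document}
\maketitle
In this paper we show that in every odd dimension at least seven there
is a closed manifold with continuum many homotopy classes of
cohomologous stable Hamiltonian structures. They are represented by a
Cantor set in the $C^\infty$-topology. Thus the discreteness theorem
of Cieliebak and Volkov, and also its corollary that there are only
countably many homotopy classes, fail in all these dimensions.
Dimension five remains open.
\tableofcontents

\section{Introduction}\label{sec:intro}

Contact forms and symplectic mapping tori are both examples of stable
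Hamiltonian structures. The notion goes back to Hofer and
Zehnder~\cite{HZ} and provides the setting for the compactness theorem
of symplectic field theory~\cite{BEHWZ}. The study of these structures
up to homotopy was begun by Cieliebak and Volkov~\cite{CV}.

\begin{definition}
Let $M$ be a closed oriented manifold of dimension $2n+1$. A {\em
Hamiltonian structure (HS)} is a closed 2-form $\om$ with $\om^n$
nowhere zero. A {\em stable Hamiltonian structure (SHS)} is a pair
$(\om,\lambda)$ of a HS and a 1-form such that
$$
   \lambda\wedge\om^n>0,\qquad \ker\om\subset\ker d\lambda.
$$
Its {\em Reeb vector field} $R$ is given by $i_R\om=0$ and
$\lambda(R)=1$. For $\eta\in H^2(M;\R)$ we write $\SHS_\eta(M)$ for
the space of SHS with $[\om]=\eta$, with the $C^\infty$-topology. A
{\em stable homotopy} is a smooth path in $\SHS_\eta(M)$.
\end{definition}

{\bf Discreteness and countability. }
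The first theorem of~\cite{CV} says that on a closed 3-manifold every
stable homotopy class is $C^2$-open in $\SHS_\eta(M)$. Cieliebak and
Volkov deduce that there are at most countably many classes, and they
ask whether their theorem has an analogue in higher dimensions. We
show that from dimension seven on even countability is false.

\begin{theorem}[cf.~Section~\ref{sec:proof}]\label{thm:main}
In every odd dimension at least $7$ there exist a closed oriented
manifold $M$, a class $\eta\in H^2(M;\R)$, a 1-form $\lambda$ and a
continuous map
$$
   \{0,1\}^\N\to\SHS_\eta(M),\qquad e\mapsto(\om_e,\lambda)
$$
such that the $\om_e$ are all homotopic through cohomologous HS, but
no two of the $(\om_e,\lambda)$ are stably homotopic. In fact, no two
of them are joined by a continuous path in $\SHS_\eta(M)$.
\end{theorem}

\begin{cor}\label{cor:main}
For $M$ and $\eta$ as in Theorem~\ref{thm:main} the following holds.

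(a) Every $C^\infty$-neighbourhood of any $(\om_e,\lambda)$ meets
continuum many stable homotopy classes. In particular, discreteness
fails in the $C^k$-topology for every $k\leq\infty$.

(b) There are continuum many classes in $\SHS_\eta(M)$ even up to
stable homotopy and diffeomorphism.
\end{cor}

No larger number of classes is possible, since the set of all smooth
forms has the cardinality of the continuum.

{\bf Hypersurfaces. }
Stable hypersurfaces that are smoothly isotopic but not joined by a
{\em tame} stable homotopy were found in~\cite{CFP1}. Our examples
need no tameness assumption and are arbitrarily close to each other.

\begin{cor}\label{cor:hyp}
In every even dimension at least $8$ there is a symplectic manifold
containing a Cantor set (in the $C^\infty$-topology) of smoothly
isotopic closed stable hypersurfaces, no two of which are joined by an
isotopy carrying a continuous family of stabilizing 1-forms.
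\end{cor}

{\bf Group actions. }
Our manifolds are flat torus bundles over the unit tangent bundle of a
hyperbolic 3-manifold. The Cantor set comes from the following result
about their holonomy.

\begin{theorem}[cf.~Proposition~\ref{prop:actions}]\label{thm:actions}
For every $m\geq1$ there is a closed hyperbolic 3-manifold whose
fundamental group has a Cantor set of symplectic actions on $T^{2m}$,
all with the same flux, no two of which are joined by a
$C^\infty$-continuous path of symplectic actions with constant flux.
\end{theorem}

The relations of the group force two of its elements to remain twist
maps $(x,y)\mapsto(x,y+u_i(x))$ during any such deformation. They also
confine the loop $(u_1,u_2)$ to a countable union of lines in the
plane. This loop can run around infinitely many tiny rectangles, and
its winding numbers are invariants.

{\bf Rigidity. }
To pass from actions to SHS we prove that a stable homotopy starting
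at one of our flat bundles consists of flat bundles
(Propositions~\ref{prop:open} and~\ref{prop:closed}). The holonomy may
become large along the way, so we cannot assume that the Reeb flow
stays partially hyperbolic. Lemmas~\ref{lem:lip} and~\ref{lem:vanish}
take the place of this assumption.

{\bf Earlier work. }
Beyond~\cite{CV}, stable homotopies in dimension three are studied
in~\cite{CV2,Zu,CEP}. In higher dimensions, Cieliebak, Frauenfelder
and Paternain~\cite{CFP2} used Anosov flows to show that stability is
not an open condition. The closest work to ours is that of Cardona and
Gironella~\cite{CG}, who prove non-density results for stable
hypersurfaces and for nondegenerate SHS. We use their observation that
the quotients $d\lambda^i\wedge\om^{n-i}/\om^n$ are first integrals.
Their results do not address the number of stable homotopy classes.

Several other ideas below are borrowed. Deriving a homogeneous
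structure from the vanishing of invariant tensors is the method of
Kanai~\cite{Kan} and, in the holomorphic setting, of Ghys~\cite{Gh}.
Lemma~\ref{lem:thurston} is Thurston's stability argument~\cite{Th}.
Lemma~\ref{lem:comm} is a variant of the usual fragmentation trick
(cf.~\cite{Ba}), and Liouville numbers make our perturbations small as
in the work of Anosov and Katok~\cite{AK}. We quote theorems of
Herman, Kawauchi and Calabi--Weil, which are stated where they are
used, and standard facts from hyperbolic dynamics~\cite{KH}.

{\bf What remains. }
Our construction needs five dimensions for the base and two for the
fibre, and it needs an irrational class $\eta$. We do not settle the
following.

\begin{question}
Are stable homotopy classes open, or at least countable in number, in
dimension five? Can there be uncountably many of them for $\eta=0$?
\end{question}

\section{Rigid groups of translations}\label{sec:trans}

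Fix $m\geq1$ and put $d=2m$. Let $T=\R^d/\Z^d$, with coordinates
$(x,y,z)$, $z\in T^{d-2}$, and standard symplectic form
$\om_T=dx\wedge dy+\om_z$. Let $\Symp$ be its group of
symplectomorphisms with the $C^\infty$-topology, and $\tau_a$ the
translation by $a$. For $f\in\Symp$ homotopic to the identity, with
lift $\tilde f$ to $\R^d$, set
$$
   \rot f:=\int_T(\tilde f-\id)\in T.
$$
This is a homomorphism, and its kernel is normal in $\Symp$. Near the
identity it is the flux, via the duality given by $\om_T$, and it
vanishes on Hamiltonian diffeomorphisms. We write $\|\cdot\|_s$ for
the H\"older norm of order $s\geq0$.

Fix a Diophantine vector $c\in T$, and define a Liouville number by
$$
   q_1=2,\qquad q_{j+1}=2^{q_j^2},\qquad
   \theta_j=\sum_{i\leq j}q_i^{-1}\in q_j^{-1}\Z,\qquad
   \theta=\lim\theta_j .
$$
Then $0<\theta-\theta_j<2\cdot2^{-q_j^2}$. Let $v_1,\dots,v_d$ be the
standard basis, and let $\cA$ be a finite list of elements of $T$
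containing
\begin{equation}\label{eq:list}
   c,\qquad \theta v_i,\qquad 2^{l/4}v_i\qquad
   (1\leq i\leq d,\ 1\leq l\leq3).
\end{equation}

\begin{prop}\label{prop:trans}
Let $f_{a,t}\in\Symp$, $a\in\cA$, $t\in[0,1]$, be continuous paths
such that $f_{a,0}=\tau_a$, $\rot f_{a,t}=a$, and $f_{a,t}$ commutes
with $f_{c,t}$. Then there is a continuous path $\phi_t\in\Symp$ with
$\phi_0=\id$ and $f_{a,t}=\phi_t\tau_a\phi_t^{-1}$ for all $a$ and $t$.
\end{prop}

The three kinds of vectors in~\eqref{eq:list} have different roles.
The first gives the conjugacy for a short time, the second bounds its
first derivative, and the third bounds the higher derivatives by means
of the next lemma.

\begin{lemma}\label{lem:loss}
For every smooth function $w$ on $T$ with mean zero and every $s\geq0$,
$$
   \|w\|_s\leq C_s\max_{a\in\cA}\|w\circ\tau_a-w\|_{s+1/2}.
$$
\end{lemma}

\begin{proof}
For each $N$ the pigeonhole principle gives a nonzero number
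$\xi_N=n_0+\sum_{l=1}^3n_l2^{l/4}$ with integers $n_l=O(N)$ and
$|\xi_N|\leq N^{-3}$. Its algebraic norm is a nonzero integer, so
$|\xi_N|\geq N^{-3}/C$. Expanding a real number greedily in terms of
$\xi_1,\xi_2,\xi_4,\dots$ therefore uses bounded digits. Hence every
translation is $CN^{-3}$-close to a product of at most $CN$ of the
$\tau_a^{\pm1}$.

Let $w_j$ be the Littlewood--Paley piece of $w$ at frequency $2^j$. By
Bernstein's inequality,
$$
   \|w_j\|_0\leq CN\max_a\|w_j\circ\tau_a-w_j\|_0+CN^{-3}2^j\|w_j\|_0 .
$$
Taking $N$ to be a large multiple of $2^{j/3}$ absorbs the last term.
This gives
$\|w_j\|_s\leq C_s2^{-j/6}\max_a\|w\circ\tau_a-w\|_{s+1/2}$, and we
sum over $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trans}]
{\bf Step 1. }
By Herman's theorem~\cite[Annexe]{He}, every diffeomorphism $f$ in a
$C^\infty$-neighbourhood of $\tau_c$ can be written as
$f=\tau_b\phi\tau_c\phi^{-1}$ with $\phi(0)=0$, where $(b,\phi)$
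depends continuously on $f$ and equals $(0,\id)$ for $f=\tau_c$.
Suppose that $f\in\Symp$ and $\rot f=c$. The displacement of
$\phi^{-1}f\phi$ is everywhere
$c+b+O(\|D\phi^{-1}-I\|_0|b|)$, and its mean with respect to the
pullback of Lebesgue measure is $c$. So $b=0$ if the neighbourhood is
small (cf.~\cite{Kar}). The form $\phi^*\om_T$ is $\tau_c$-invariant,
hence constant, hence equal to $\om_T$.

Only translations commute with $\tau_c$. So a conjugacy $\phi_t$ from
$\tau_c$ to $f_{c,t}$ with $\phi_t(0)=0$ is unique, and it conjugates
$\tau_a$ to $f_{a,t}$ because $\rot f_{a,t}=a$. Thus the set of $t$
for which $\phi_t$ exists is open, and $\phi_t$ is continuous on it.
It remains to show that if $\phi_t$ exists for $t\in[0,t_1)$, then it
is bounded in $C^\infty$. From now on we omit $t$ from the notation.
All constants are independent of $t$.

{\bf Step 2. }
Put $L:=\|D\phi\|_0=\|D\phi^{-1}\|_0\geq1$ and
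$\Theta:=(D\phi)^{-1}D^2\phi$. As $\phi$ is symplectic, the entries of
$(D\phi)^{-1}$ are, up to sign, entries of $D\phi$. Differentiating
$\phi\tau_a=f_a\phi$ twice gives
$$
   \Theta\circ\tau_a-\Theta=(D\phi)^{-1}(S_a\circ\phi)(D\phi,D\phi),
   \qquad S_a:=(Df_a)^{-1}D^2f_a,
$$
and $S_a$ is bounded in $C^\infty$. Since $\int D^2\phi=0$ and
$\int D\phi=I$, the mean $\bar\Theta$ equals
$-\int D\phi\,(\Theta-\bar\Theta)$. So by Lemma~\ref{lem:loss},
$\|D\phi\|_{s+1}$ is bounded by a polynomial in $\|D\phi\|_{s+1/2}$
for each $s\geq0$. For $s=0$ we use
$\|D\phi\|_{1/2}\leq CL^{1/2}\|D\phi\|_1^{1/2}$ to get
$\|\Theta-\bar\Theta\|_0\leq CL^3\|D\phi\|_1^{1/2}$, hence
$\|D\phi\|_1\leq CL^5\|D\phi\|_1^{1/2}$, that is,
\begin{equation}\label{eq:L10}
   \|D\phi\|_1\leq CL^{10}.
\end{equation}
By induction on $s\in\frac12\N$ it now suffices to bound $L$.

The function $w=\phi-\id$ satisfies
$w\circ\tau_a-w=(f_a-\tau_a)\circ\phi$, for suitable lifts. This has
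mean zero and $C^{1/2}$-norm at most $CL^{1/2}$. Since $w(0)=0$,
Lemma~\ref{lem:loss} also gives, for the lifts to $\R^d$,
\begin{equation}\label{eq:osc}
   \|\phi^{-1}-\id\|_0=\|\phi-\id\|_0\leq CL^{1/2}.
\end{equation}

{\bf Step 3. }
Put $\eps=q_j(\theta-\theta_j)$, so $\eps\equiv q_j\theta$ mod $1$. We
claim that for large $j$ the function $L$ never takes the value
$\eps^{-1/12}$. As $L$ is continuous in $t$ and starts at $1$, this
will finish the proof.

Suppose that $L=\eps^{-1/12}$. Consider the vector field
$X=\phi_*v_i$. Its time-$\eps$ map is $g=f_{\theta v_i}^{q_j}$. Put
$X':=(g-\id)/\eps$. By~\eqref{eq:L10} and the chain rule,
$$
   \|X'-X\|_0\leq\eps\|DX\|_0\|X\|_0\leq C\eps L^{12}=C,\qquad
   \|D^{48}X'\|_0\leq C^{q_j}/\eps .
$$
Let $\mathcal M$ be convolution, at scale $\delta=L^{-1/4}$, with a
compactly supported kernel of integral $1$ whose moments of orders
$1,\dots,47$ vanish. Since $\delta^{48}=\eps$, we have
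$\|X'-\mathcal MX'\|_0\leq C^{q_j}$. The components of $X$ are, up to
sign, entries of $D(\phi^{-1})$. Integration by parts
and~\eqref{eq:osc} therefore give
$\|\mathcal MX\|_0\leq C\delta^{-1}L^{1/2}=CL^{3/4}$. Combining these
estimates for $i=1,\dots,d$, we obtain
$$
   L\leq C^{q_j}+CL^{3/4}.
$$
This is impossible for large $j$ because
$L^{12}\geq2^{q_j^2}/(2q_j)$.
\end{proof}

\section{Actions of a hyperbolic 3-manifold group}\label{sec:group}

\subsection{The group}

Write $T_x:=\{x\}\times T^{d-1}\subset T$. Pick $\zeta\in T^{d-2}$
generating a dense subgroup. Pick $k_1,k_2\in T_0$, each generating a
dense subgroup of $T_0$, with
$$
   k_2-k_1=(0,\theta,\zeta).
$$
Let $\cB$ be a finite generating set of $\Sp(d,\Z)$. Let $\cA$ consist
of the vectors~\eqref{eq:list} together with $k_1$, $k_2$ and the
$gc$ for $g\in\cB$.

Let $G$ be the group with generators $t_a$ ($a\in\cA$), $s_g$
($g\in\cB$), $h_i$, $b_{il}$ ($i=1,2$, $1\leq l\leq4$) and $w$, and
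with relations
\begin{gather*}
   [t_c,t_a]=1,\qquad s_gt_cs_g^{-1}=t_{gc},\qquad
   [h_i,t_{k_i}]=[h_i,b_{il}]=1,\qquad w\ell_1w^{-1}=\ell_2,
\end{gather*}
where
$$
   B_i:=[b_{i1},b_{i2}][b_{i3},b_{i4}],\qquad
   \ell_1:=t_{k_1}B_1,\qquad \ell_2:=h_2^{-1}t_{k_2}B_2 .
$$

\begin{lemma}\label{lem:3mfd}
There are a finitely presented group $\Pi$ containing $G$ as a retract,
a closed oriented hyperbolic 3-manifold $Y$, and an epimorphism
$\Gamma:=\pi_1(Y)\to\Pi$ whose kernel $K$ is perfect and nontrivial.
\end{lemma}

\begin{proof}
Let $\Sigma_0$ be a disk with one hole, with boundary curve $t_a$, for
each entry $a$ of $\cA$ other than $c$. For $i=1,2$ let $\Sigma_i$ be
a surface of genus two with two boundary curves $t_{k_i}$ and
$t_{k_i}B_i$. Consider the three products $\Sigma_i\times S^1$ and
call their fibres $t_c,h_1,h_2$. On their boundary tori we find
pairwise disjoint annuli with the following pairs of core curves:
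\begin{itemize}
\item $t_{k_i}$ in $\Sigma_0\times S^1$ and $t_{k_i}$ in
$\Sigma_i\times S^1$, for $i=1,2$;
\item a fibre $t_c$ on the outer torus of $\Sigma_0\times S^1$ and
$t_{gc}$, for each $g\in\cB$;
\item $\ell_1$ and $\ell_2$.
\end{itemize}
Glue each pair by an orientation reversing map matching the oriented
cores. By van Kampen's theorem the resulting compact oriented
3-manifold has fundamental group $G$. Let $Y_0$ be its double and
$\Pi:=\pi_1(Y_0)$. Then $G$ is a retract of $\Pi$.

By a theorem of Kawauchi (\cite{Kaw1,Kaw2}; see~\cite[Proposition
1.3]{CM} for this formulation), every closed oriented 3-manifold $Y_0$
is the target of a degree one map from a closed hyperbolic 3-manifold
$Y$ which induces an isomorphism on homology with coefficients in
$\Z[\pi_1(Y_0)]$. On fundamental groups such a map is onto with
perfect kernel. The kernel is nontrivial because $\Pi$ contains $\Z^2$
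and $\Gamma$ does not.
\end{proof}

\begin{lemma}\label{lem:thurston}
If a smooth action of $\Gamma$ on $T$ is trivial on $K$, then so is
every action $\rho$ that is sufficiently $C^1$-close to it on a finite
generating set.
\end{lemma}

\begin{proof}
The group $K$ is normally generated by finitely many elements
$r_1,\dots,r_N$. Since $K$ is perfect, each $r_i$ is a word in finitely
many conjugates of the $r_j$ in which every letter has exponent sum
zero. Put $\delta:=\max_j\|\rho(r_j)-\id\|_0$. Each letter acts by a
map $\id+v$ with $\|v\|_0\leq C\delta$ and $\|Dv\|_0\leq\eps$, where
$\eps$ is as small as we like. Up to errors $O(\eps\delta)$, the
displacements $v$ add under composition and change sign under
inversion. Hence $\delta\leq C'\eps\delta$, so $\delta=0$.
\end{proof}

\subsection{A Cantor set of actions}\label{ss:cantor}

The {\em twist} by a function $u:S^1\to\R$ is the map
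$(x,y)\mapsto(x,y+u(x))$ of $T^2$. Put
$\delta_j:=(\theta-\theta_j)^{1/2}$, so that $\delta_jq_j^n\to0$ as
$j\to\infty$ for each $n$.

\begin{lemma}\label{lem:comm}
Let $J\subsetneq S^1$ be open and $W\in C^\infty_c(J)$. For large $j$
the twist by $\delta_j\bigl(W'(x)-W'(x-\delta_j)\bigr)$ equals
$[b_1,b_2][b_3,b_4]$, where the $b_l$ are generated by Hamiltonians
with compact support in $J\times S^1$, commute with
$y\mapsto y+1/q_j$, and tend to the identity in $C^\infty$ as
$j\to\infty$.
\end{lemma}

\begin{proof}
Write $q=q_j$ and $\delta=\delta_j$. A Hamiltonian $H$ generates the
vector field $(-\p_yH,\p_xH)$. Let $f$ be the time-$\delta$ map of
$W(x)$ and $S(x,y):=(x+\delta,y)$. The twist in question is
$f(SfS^{-1})^{-1}$.

Pick $\chi:S^1\to[0,1]$ equal to $1$ near $0$ and to $0$ near $1/2$.
Let $f_1$ be the time-$\delta$ map of $\chi(qy)W(x)$, and
$f_2:=f_1^{-1}f$. For large $j$ there are proper closed arcs
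$A_1,A_2\subset S^1$, independent of $j$, such that $f_i$ is supported
in $\{x\in\supp W,\ qy\in A_i\}$. Pick $\chi_i:S^1\to\R$ with
$\chi_i'=1$ on $A_i$, and $\psi\in C^\infty_c(J)$ equal to $1$ near
$\supp W$. The time-$\delta$ map $g_i$ of $-\psi(x)\chi_i(qy)/q$
agrees with $S$ on $\supp f_i$, so $g_if_ig_i^{-1}=Sf_iS^{-1}$. Hence
$$
   f(SfS^{-1})^{-1}
   =f_1f_2\,g_2f_2^{-1}g_2^{-1}\,g_1f_1^{-1}g_1^{-1}
   =f_1[f_2,g_2]f_1^{-1}\,[f_1,g_1].
$$
All these maps commute with $y\mapsto y+1/q$, and they tend to the
identity because $\delta q^n\to0$ for each $n$.
\end{proof}

Choose disjoint open intervals $I_n\subset S^1$, $n\in\N$. Fix $n$,
and choose three open intervals $J^-,J,J^+$, ordered from left to
right and relatively compact in $I_n$, such that $J^-$ and $J^+$ have
disjoint closures and each of them contains one endpoint of $J$. Pick
\begin{itemize}
\item $U\in C^\infty_c(I_n)$ with $\int U=0$, with $U=0$ on $J^-$ and
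to its left, and with $U=1$ on $J^+$;
\item $W_1\in C^\infty_c(J^-\cup J^+)$ and $W_2\in C^\infty_c(J)$ such
that $W:=W_1+W_2$ equals $x^2/2$ near $\bar J$.
\end{itemize}
For a large index $j=j(n)$ define on $I_n$
$$
   u_1:=U/q_j,\qquad
   u_2:=\theta-\delta_j\bigl(W'(x)-W'(x-\delta_j)\bigr).
$$
Then $u_1=0$ on $J^-$, $u_2=\theta_j$ on $J$, $u_1=1/q_j$ on $J^+$,
and $u_2=\theta$ on the rest of $I_n$. So $(u_1,u_2)|_{I_n}$ is a loop
based at $(0,\theta)$. It lies on the four lines containing the sides
of the rectangle
$$
   Q_n:=[0,1/q_j]\times[\theta_j,\theta],
$$
and within these lines it is homotopic to the positively oriented
boundary of $Q_n$.

Lemma~\ref{lem:comm}, applied to $W_1$ and to $-W_2$, gives maps
$b_{1l}$ supported over $J^-\cup J^+$ and $b_{2l}$ supported over $J$
such that
\begin{equation}\label{eq:B}
   B_1B_2^{-1}\ \text{ is the twist by }\ \theta-u_2 .
\end{equation}
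Over the support of $b_{il}$ the function $u_i$ is locally constant
with values in $q_j^{-1}\Z$. Hence $b_{il}$ commutes with the twist by
$u_i$. We choose $j(n)$ strictly increasing and so large that $u_1$,
$u_2-\theta$ and $b_{il}-\id$ have $C^n$-norm less than $2^{-n}$ over
$I_n$.

Now let $e\in\{0,1\}^\N$. Use these data over the intervals $I_n$ with
$e_n=1$, and put $u_1=0$, $u_2=\theta$ and $b_{il}=\id$ elsewhere. The
results are smooth and depend continuously on $e$. Define
\begin{gather}
   \rho_e(t_a)=\tau_a,\qquad \rho_e(s_g)=g,\qquad \rho_e(w)=\id,\qquad
   \rho_e(b_{il})=b_{il}\times\id,\notag\\
   \rho_e(h_i)(x,y,z)=(x,y+u_i(x),z+\zeta).\label{eq:h}
\end{gather}
All relations of $G$ hold, the last one by~\eqref{eq:B}. We regard
$\rho_e$ as an action of $\Gamma$ via $\Gamma\to\Pi\to G$. The action
$\rho_0$ belonging to the zero sequence is affine, and
\begin{equation}\label{eq:sameflux}
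   \rot\bigl(\rho_e(\gamma)\rho_0(\gamma)^{-1}\bigr)=0
   \qquad\text{for all }\gamma\in\Gamma,
\end{equation}
since this holds for the generators of $G$. After discarding finitely
many intervals $I_n$, we may assume that all $\rho_e$ are as close to
$\rho_0$ as we wish.

\subsection{Winding numbers}

Let $\cR$ be the space of homomorphisms $\rho:\Gamma\to\Symp$ such
that each $\rho(\gamma)$ is homotopic to $\rho_0(\gamma)$, and
$\rot\rho(\gamma)=\rot\rho_0(\gamma)$ whenever $\rho_0(\gamma)$ is a
translation. This is the meaning of ``the same flux'' in
Theorem~\ref{thm:actions}. Let $\cR_e$ be the path component of
$\rho_e$ in $\cR$.

\begin{prop}\label{prop:actions}
(a) Every $\rho\in\cR_e$ is trivial on $K$. It is conjugate in $\Symp$
to an action whose image contains an affine map with linear part $g$
for every $g\in\Sp(d,\Z)$.

(b) If $\rho_{e'}$ is conjugate in $\Symp$ to an element of $\cR_e$,
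then $e'=e$.
\end{prop}

\begin{proof}
Let $\rho^t$ be a path in $\cR$ starting at $\rho_e$. Being trivial on
$K$ is a closed condition, and it is open by
Lemma~\ref{lem:thurston}. So all $\rho^t$ are actions of $\Pi$, and we
restrict them to $G$. By Proposition~\ref{prop:trans} we may assume,
after conjugating by a continuous path, that $\rho^t(t_a)=\tau_a$ for
all $a$ and $t$. Then $g^{-1}\rho^t(s_g)$ commutes with $\tau_c$ and
is thus a translation. This proves (a).

For (b) we denote elements of $G$ and their images under $\rho^t$ by
the same letters. The map $h_i$ commutes with $\tau_{k_i}$, hence with
all translations in $T_0$. So its displacement depends only on $x$.
Since $h_i$ is symplectic, the $x$- and $z$-components of the
displacement are constant, and $\rot h_i$ determines them. Thus $h_i$
has the form~\eqref{eq:h} for unique functions $u_i^t:S^1\to\R$ with
$\int u_1^t=0$ and $\int u_2^t=\theta$. These depend continuously on
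$t$.

Let $\cN\supset\mathbb Q$ be the countable set of $u\in\R$ for which
$(u,\zeta)$ does not generate a dense subgroup of $T^{d-1}$. We claim:
\begin{equation}\label{eq:lines}
   u_1^t(x)\notin\cN\ \text{ and }\ u_2^t(x)\notin\cN
   \quad\Longrightarrow\quad u_2^t(x)\in\theta+\Z .
\end{equation}
Note first that $f(T_x)$ meets $T_x$ whenever $\rot f=0$. Indeed, in
the cover $\R\times T^{d-1}$ the signed volume between these two
hypersurfaces is the $x$-component of the mean displacement. This
applies to $f=b_{il}$ and to $f=w$.

Under the hypothesis of~\eqref{eq:lines}, $T_x$ is a minimal set of
$h_i$, and therefore so is $b_{il}(T_x)$. Every minimal set of $h_i$
lies in a level set of $x$, so $b_{il}(T_x)=T_x$. On $T_x$ the map
$b_{il}$ commutes with a minimal translation, so it is a translation.
Hence $B_i=\id$ on $T_x$. It follows that $\ell_1$ and $\ell_2$ act on
$T_x$ as the translations by $k_1$ and by
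$k_1+(0,\theta-u_2^t(x),0)$. Now $w$ conjugates $\ell_1$ to $\ell_2$
and is homotopic to the identity, so it preserves rotation vectors of
orbits. It maps some point of $T_x$ into $T_x$. So the two vectors
agree in $T$, which proves~\eqref{eq:lines}.

Thus the loops $(u_1^t,u_2^t)$ avoid every point of $\R^2$ with both
coordinates outside $\cN\cup(\theta+\Z)$, and their winding number
around such a point does not depend on $t$. The rectangles $Q_n$ are
strictly nested, so we can pick such a point in the interior of
$Q_n\setminus Q_{n+1}$. At $t=0$ the winding number around it is
$e_1+\dots+e_n$. If $\rho^1$ is conjugate to $\rho_{e'}$, then the
conjugacy commutes with $\tau_c$ and is a translation, which only
shifts the parameter of the loop. Hence
$e_1+\dots+e_n=e_1'+\dots+e_n'$ for all $n$.
\end{proof}

\section{Split stable Hamiltonian structures}\label{sec:split}

\subsection{The geodesic flow}

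Write $Y=\Gamma\backslash\HH^3$ with $\Gamma\subset\PSL$, and let
$N=\Gamma\backslash S\HH^3$ be its unit tangent bundle, where
$S\HH^3=\PSL/U(1)$. Write the Maurer--Cartan form of $\PSL$ as
$$
   \begin{pmatrix}\vartheta/2&\vartheta_+\\
   \vartheta_-&-\vartheta/2\end{pmatrix},\qquad\text{so that}\qquad
   d\vartheta=-2\vartheta_+\wedge\vartheta_- .
$$
The forms $\alpha:=\re\vartheta$ and
$\Om_0:=d\vartheta=d\alpha+i\beta$ descend to $N$. Here $\alpha$ is a
contact form whose Reeb field $X$ generates the geodesic flow. From
$\Om_0^2=0$ we get $\beta^2=d\alpha^2$ and $\beta\wedge d\alpha=0$.
The form $\beta$ is the curvature of the circle bundle
$\PSL\to S\HH^3$, so it has nonzero integral over the unit tangent
spheres.

The form $\Om_0$ is the pullback of a holomorphic 2-form, also denoted
$\Om_0$, on the space of oriented geodesics
$Q=\C P^1\times\C P^1\setminus\Delta$. There it is a constant multiple
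of $(z_1-z_2)^{-2}dz_1\wedge dz_2$. The two rulings of $Q$ split
$TN/\R X$ into two complex line bundles. For a homogeneous metric
making them orthogonal, the geodesic flow for time $\ell$ stretches
them by $e^{\pm\ell}$.

\subsection{Flat bundles}

Using the action $\rho_0$, define
$$
   P:=\Gamma\backslash(\HH^3\times T),\qquad
   M:=\Gamma\backslash(S\HH^3\times T).
$$
Then $\dim M=2m+5$. Let $\pi_0:M\to N$ be the projection and
$\hat M\to M$ the cover with group $\Gamma$. As $\Sp(d,\Z)$ fixes no
nonzero class in $H^1(T)$, we have $H^1(M)=H^1(N)$ with real
coefficients. The Leray--Hirsch theorem for the sphere bundle $M\to P$
gives
\begin{equation}\label{eq:LH}
   H^*(M)=H^*(P)\oplus[\beta]\,H^*(P),\qquad[\beta]^2=0 .
\end{equation}

Consider a fibration over $Y$ or $N$ with closed $2m$-dimensional
fibre $F$. A {\em flat form} is a closed 2-form $\nu$ on the total
space which is nondegenerate on the fibres and satisfies
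$\nu^{m+1}=0$. Its kernel is a flat connection, whose {\em holonomy}
is an action of $\Gamma$ on $(F,\nu|_F)$.

We recall how the class of a flat form is related to the flux. Let
$\nu,\nu'$ be nearby flat forms that both restrict to $\om_T$ on a
fibre $F=T$, with holonomies $\rho,\rho'$. Transport 1-cycles $l_i$ in
$F$ horizontally for $\nu$ along loops $\gamma_i$, and suppose that
the resulting cylinders can be closed up to a cycle $\Sigma$ by a
2-chain in $F$. Doing the same for $\nu'$ gives a homologous cycle,
whose 2-chain differs by thin cylinders between $\rho(\gamma_i)l_i$
and $\rho'(\gamma_i)l_i$. Each form vanishes on its own horizontal
cylinders. Therefore
\begin{equation}\label{eq:flux}
   \langle[\nu']-[\nu],\Sigma\rangle=\pm\sum_i\om_T\Bigl(
   \rot\bigl(\rho'(\gamma_i)\rho(\gamma_i)^{-1}\bigr),
   [\rho(\gamma_i)l_i]\Bigr),
\end{equation}
where $\rot$ is viewed as a small vector in $\R^d$.

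\begin{lemma}\label{lem:nu}
There are cohomologous flat forms $\nu_e$ on $P\to Y$ with holonomy
$\rho_e$ which depend continuously on $e$.
\end{lemma}

\begin{proof}
Pick a nonnegative $\chi\in C^\infty_c(\HH^3)$, equal to $1$ at a base
point $o$, whose $\Gamma$-translates form a partition of unity. For
$y$ near a compact fundamental domain set
$$
   \Phi_e(y,p):=\Bigl(y,\ \sum_\gamma\chi(\gamma^{-1}y)\,
   \rho_0(\gamma)\rho_e(\gamma)^{-1}p\Bigr).
$$
The sum is an affine combination of nearby points of $T$. Since
$\rho_0$ is affine and $\rho_e$ is close to it, $\Phi_e$ extends to a
diffeomorphism of $\HH^3\times T$ which intertwines the diagonal
actions defined by $\rho_e$ and $\rho_0$. So $(\Phi_e)_*\om_T$
descends to a flat form $\nu_e$ on $P$ with holonomy $\rho_e$.

Give $Y$ a cell structure with $o$ as its only vertex. The cycles
$\Sigma$ above span the second homology of the part of $P$ over the
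1-skeleton. By~\eqref{eq:sameflux} and~\eqref{eq:flux}, the class
$\xi=[\nu_e]-[\nu_0]$ vanishes on this part, so it is pulled back from
$H^2(Y)$. Then $\xi^2=0$ and
$0=[\nu_e]^{m+1}=(m+1)\,\xi\,[\nu_0]^m$. Integration over the fibre
gives $\xi=0$.
\end{proof}

We pull these forms back to $M$ and define
$$
   \om_e:=\pi_0^*\beta+\nu_e,\qquad\lambda:=\pi_0^*\alpha,\qquad
   \eta:=[\beta]+[\nu_0].
$$
The form $\lambda\wedge\om_e^{m+2}$ is a nonzero multiple of
$\pi_0^*(\alpha\wedge d\alpha^2)\wedge\nu_e^m$, and we use it to
orient $M$. The kernel of $\om_e$ is spanned by the horizontal lift of
$X$. Hence $(\om_e,\lambda)\in\SHS_\eta(M)$.

\begin{definition}
A SHS $(\om,\lambda)\in\SHS_\eta(M)$ is {\em split} if
\begin{equation}\label{eq:split}
   \om=\pi^*(\beta+s\,d\alpha)+\nu,\qquad
   \lambda=\pi^*(\kappa\alpha+\sigma),
\end{equation}
where $\pi:M\to N$ is a submersion homotopic to $\pi_0$, $\nu$ is a
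flat form for $\pi$, $s\in\R$ and $\kappa>0$ are constants, and
$\sigma$ is a closed 1-form on $N$ with $(\kappa\alpha+\sigma)(X)>0$.
\end{definition}

For any SHS define an endomorphism $A$ of $\ker\lambda$ by
$d\lambda=\om(A\,\cdot,\cdot)$. It is invariant under the Reeb flow
and self-adjoint with respect to $\om$. In the split case put
$$
   \Om:=\pi^*\Om_0,\qquad V:=\ker d\pi,\qquad
   E:=\ker\lambda\cap\ker\nu .
$$
Then $\om=\re\bigl((s-i)\Om\bigr)+\nu$ and $d\lambda=\re(\kappa\Om)$.
So $A$ vanishes on $V$, and on the complex bundle
$E\cong\pi^*(TN/\R X)$ it is multiplication by the non-real number
$\kappa/(s-i)$. In particular $\nu$ is determined by $(\om,\lambda)$,
and $[\nu]=[\nu_0]$. The holonomy is the action of $\Gamma$ on the
leaf space of $\ker\nu$ in $\hat M$, so up to conjugacy it depends
only on $(\om,\lambda)$.

\begin{lemma}\label{lem:slide}
Let $(\om,\lambda)\in\SHS_\eta(M)$. Suppose that
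$$
   \om=\pi'^*(\beta+s\,d\alpha)+\nu,\qquad
   \lambda=\pi'^*(\kappa\alpha+\sigma)+df,
$$
where $\pi'$ is any smooth map homotopic to $\pi_0$, $\nu^{m+1}=0$,
and $s,\kappa,\sigma$ are as above. Then $(\om,\lambda)$ is split.
\end{lemma}

\begin{proof}
Let $\pi(x)$ be the image of $\pi'(x)$ under the Reeb flow of
$\kappa\alpha+\sigma$ for time $f(x)$. Then~\eqref{eq:split} holds.
The volume form
\begin{equation}\label{eq:vol}
   \lambda\wedge\om^{m+2}=\tbinom{m+2}{2}(1+s^2)\,
   \pi^*\bigl((\kappa\alpha+\sigma)\wedge d\alpha^2\bigr)\wedge\nu^m
\end{equation}
shows that $\pi$ is a submersion and that $\nu$ is nondegenerate on
its fibres.
\end{proof}

\subsection{Transversely holomorphic foliations}\label{ss:hol}

We collect some standard facts. Let $\Psi$ be a closed complex 2-form
on $M$ with $\Psi^2=0$ and $\Psi\wedge\bar\Psi$ nowhere zero. By the
Newlander--Nirenberg theorem, locally $\Psi=dz_1\wedge dz_2$ for a
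submersion $z$ to $\C^2$. The fibres of $z$ define a foliation $\cF$,
and $dz$ identifies its normal bundle $E$ with $\C^2$. We call a line
field or an endomorphism of $E$ {\em holomorphic} if in these charts
it is a holomorphic function of $z$ alone.

{\bf (H1) Compactness. }
Holomorphic endomorphisms are the solutions of a linear first order
system with injective symbol, whose coefficients depend continuously
on $\Psi$. Suppose that $\Psi_j\to\Psi$ in $C^\infty$ and that $Z_j$
are uniformly bounded holomorphic endomorphisms for $\Psi_j$. By
elliptic estimates, a subsequence of $Z_j$ converges in $C^\infty$ to
a holomorphic endomorphism for $\Psi$.

{\bf (H2) Developing maps. }
Let $E=E^+\oplus E^-$ be a holomorphic splitting into lines, and let
$Z=\pm1$ on $E^\pm$. In holomorphic coordinates in which $E^+$ and
$E^-$ are spanned by $\p_1$ and $\p_2$, write
$\Psi=e^hdz_1\wedge dz_2$ and set
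$$
   \Om_Z:=c_0\,\p_1\p_2h\;dz_1\wedge dz_2 .
$$
This is independent of the coordinates. We fix the constant
$c_0\neq0$ so that $\Om_Z=\Om_0$ for the model $(Q,\Om_0)$.

Suppose that $\Om_Z$ is a nonzero constant multiple of $\Psi$, so the
holomorphic metric $\Om_Z(Z\,\cdot,\cdot)$ has the constant curvature
of the model. By Liouville's formula there are local submersions to
$Q$ which map $E^\pm$ to the rulings and pull $\Om_0$ back to $\Om_Z$,
and they are unique up to $\PSL$. They yield a developing map $D$ from
the universal cover of $M$ to $Q$ and a monodromy $\pi_1(M)\to\PSL$.
Both arise by integrating a flat Cartan connection whose coefficients
are universal expressions in finitely many derivatives of $(\Psi,Z)$.
Hence if such pairs converge in $C^\infty$ to such a pair, then
suitable developing maps and their monodromies converge to given ones
for the limit.

{\bf (H3) Lifts. }
Let $D:\hat M\to Q$ be $\Gamma$-equivariant. The pullback of the
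principal $\R$-bundle $S\HH^3\to Q$ descends to $M$. A section of it
gives a map $\pi':M\to N$ with $\pi'^*\Om_0=D^*\Om_0$, which we call a
{\em lift} of $D$. Any two lifts are homotopic, and their pullbacks of
$\alpha$ differ by an exact form. If $D_j\to D$ in
$C^\infty_{\rm loc}$, then by a partition of unity every lift of $D$
is a limit of lifts of the $D_j$.

\section{Deformations of split structures}\label{sec:def}

In Sections~\ref{ss:tensors} and~\ref{ss:open} we fix a split SHS
$(\bar\om,\bar\lambda)$ whose holonomy is conjugate, by a
symplectomorphism from its fibre to $T$, to an element of some
$\cR_e$. We mark its data with a bar. Let $(\om,\lambda)$ be a
$C^\infty$-close element of $\SHS_\eta(M)$, with Reeb flow $\phi_t$.

The spectrum of $A$ gives an $\om$-orthogonal splitting
$\ker\lambda=E\oplus V$, where $V$ belongs to the eigenvalues near
$0$. The complexification of $E$ is the sum of two conjugate
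$\om$-orthogonal spectral subspaces. Each has complex dimension two,
so on each of them $d\lambda$ is a multiple of $\om$. Hence $E$
carries a complex structure and a complex bilinear 2-form $\Psi$ such
that
\begin{equation}\label{eq:dec}
   \om=\re\Psi+\nu,\qquad d\lambda|_E=\re(a\Psi)
\end{equation}
for a function $a:M\to\C\setminus\R$. Here $\nu:=\om|_V$, and both
$\Psi$ and $\nu$ are extended by zero to
$TM=\R R\oplus E\oplus V$. All these objects are smooth, invariant
under the flow, and depend continuously on $(\om,\lambda)$.

By the cone criterion, the flow is uniformly hyperbolic on the
invariant bundle $E$. So $E=E^+\oplus E^-$ with continuous complex
line bundles, expanded and contracted respectively, which are
$C^0$-close to $\bar E^\pm$. We assume nothing about the growth rate
on $V$.

\subsection{Invariant tensors}\label{ss:tensors}

Fix a metric on $M$ for which $\bar R,\bar E,\bar V$ are orthogonal
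and which is the homogeneous one on $\bar E$. It induces metrics and
metric connections $\nabla$ on $E$, $V$ and their tensor bundles.

\begin{lemma}\label{lem:lip}
Let $W$ be a tensor bundle built from $E$ and $V$. There is a constant
$C$ such that, for all $(\om,\lambda)$ close to
$(\bar\om,\bar\lambda)$, every smooth invariant section $S$ of $W$
satisfies
$$
   |\nabla_vS|\leq C\|S\|_0|v|\qquad\text{for all }v\in E\oplus\R R .
$$
\end{lemma}

\begin{proof}
For $v=R$ this follows from $L_RS=0$. By time reversal it suffices to
treat $v\in E^+$. All constants below are uniform in $(\om,\lambda)$.

Let $f=\phi_t$ for a fixed $t$ so large that, for each unit vector
$v\in E^+_x$, the number $\mu=|Df\,v|$ satisfies $\mu\geq10$ and
$\|Df|_{E_x}\|\leq2\mu$. Choose $k\geq2$ such that the norm of $f_*$
on $W$ is at most $10^k/4$. For small $\delta>0$ let $\cC_0$ be the
set of smooth curves $\gamma:[-1,1]\to M$ tangent to $E$ with
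$$
   \dot\gamma(0)\in E^+,\qquad|\dot\gamma(0)|=\delta,\qquad
   |\nabla^j\dot\gamma|\leq\delta\quad(1\leq j\leq k).
$$
For $\gamma\in\cC_0$ put $\mu:=|Df\,\dot\gamma(0)|/\delta$ and
$\gamma^\sharp(r):=f(\gamma(r/\mu))$. This curve is tangent to $E$,
and
$$
   |\nabla^j\dot\gamma^\sharp|
   =\mu^{-j-1}\bigl|Df\,\nabla^j\dot\gamma+O(\delta^2)\bigr|
   \leq3\mu^{-j}\delta+O(\delta^2).
$$
So $\gamma^\sharp\in\cC_0$ if $\delta$ is small, and we fix such a
$\delta$. Put $\cC_{n+1}:=\{\gamma^\sharp\mid\gamma\in\cC_n\}$. Every
vector of length $\delta$ in $E^+$ is the initial velocity of a curve
in $\cC_n$. For $n=0$ we see this by solving $\nabla\dot\gamma=0$, and
for general $n$ by induction.

Let $a_n:=\sup_{\gamma\in\cC_n}\|\nabla^k(S\circ\gamma)\|_0$, which is
finite because $S$ is smooth. Invariance gives
$S(\gamma^\sharp(r))=f_*S(\gamma(r/\mu))$, hence
$$
   \|\nabla^k(S\circ\gamma^\sharp)\|_0\leq
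   \tfrac14\|\nabla^k(S\circ\gamma)\|_0
   +C\sum_{j<k}\|\nabla^j(S\circ\gamma)\|_0 .
$$
In a parallel frame along $\gamma$ we have the interpolation
inequality $\|u^{(j)}\|_0\leq\eps\|u^{(k)}\|_0+C_\eps\|u\|_0$ on
$[-1,1]$ for $j<k$. It yields $a_{n+1}\leq a_n/2+C\|S\|_0$, so
$\limsup a_n\leq2C\|S\|_0$. The same inequality with $j=1$ now proves
the lemma.
\end{proof}

Let $\Lambda^2_0V^*$ be the bundle of 2-forms on $V$ whose trace with
respect to $\nu$ vanishes.

\begin{lemma}\label{lem:vanish}
For $(\om,\lambda)$ close to $(\bar\om,\bar\lambda)$, every smooth
invariant section of $\Lambda^2E^*\otimes V^*$ or of $\Lambda^2_0V^*$
is zero, and every smooth invariant function is constant.
\end{lemma}

\begin{proof}
The differential of an invariant function $h$ vanishes on $R$ and on
$E^\pm$. So the last assertion follows from the first, applied to
$\re\Psi\otimes dh$.

Write either bundle as $W=W_E\otimes W_V$, with $W_E=\Lambda^2E^*$ or
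$W_E=\R$. Suppose that there are
$(\om_j,\lambda_j)\to(\bar\om,\bar\lambda)$ with invariant sections
$S_j$ and points $x_j$ such that $|S_j(x_j)|=\|S_j\|_0=1$. We may
assume that $x_j\to x$ and that $S_j(x_j)$ converges to a unit tensor
$S\in\bar W_x$.

Use the flat connection $\ker\bar\nu$ to write
$\hat M=S\HH^3\times T$, where $\Gamma$ acts on $T$ by an action
$\rho$ as in Proposition~\ref{prop:actions}(a). The limit flow is a
reparametrized geodesic flow on the first factor and the identity on
the second. We trivialize $\bar W_V$ by constant tensors on $T$. The
geodesic flow gives a smooth invariant orthogonal splitting
$\bar W_E=W^+\oplus W^-$ such that it does not contract $W^+$ in
forward time, nor $W^-$ in backward time. Write $S=S^++S^-$
accordingly. We assume $S^+\neq0$; in the other case we reverse time.

Lift $x$ to a point $(y,p)$, and let $y'\in S\HH^3$ be $\delta$-close
to $y$. The points $(y,p)$ and $(y',p)$ are joined by a flow line of
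length $O(\delta)$ of a vector field tangent to
$\bar E\oplus\R\bar R$. Project this field to $E_j\oplus\R R_j$ and
follow it from $x_j$. By Lemma~\ref{lem:lip}, the values of $S_j$ at
the endpoints subconverge to a tensor $S'$ at $(y',p)$ which is
$C\delta$-close to $S$. Since $S_j$ is invariant and $\|S_j\|_0=1$,
all images of $S'$ under the limit flow have norm at most $1$.

Let $g\in\Sp(d,\Z)$, and pick $\gamma\in\Gamma$ such that
$\rho(\gamma)^{-1}$ is affine with linear part $g$. As $K$ is a
nontrivial normal subgroup of a cocompact lattice, its limit set is
the whole sphere at infinity. So we can choose $y'$ arbitrarily close
to $y$ such that its geodesic ray passes through a point of
$K\gamma\cdot o$. Because $\rho(K)=1$, the norm of a constant tensor
over such a point is comparable to the Euclidean norm of its image
under $g$, with constants independent of $g$ and of the point. Hence
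$|g_*S'^+|\leq C_0$, where $g$ acts on the factor $\bar W_V$ and $C_0$
is independent of $g$ and $\delta$. Letting $\delta\to0$, we find that
$S^+$ has a bounded orbit under $\Sp(d,\Z)$.

A vector with bounded orbit is fixed by all unipotent elements, and
these generate $\Sp(d,\Z)$. But this group fixes no nonzero covector,
and the only 2-forms it fixes are the multiples of $\om_T$. So
$S^+=0$, a contradiction.
\end{proof}

\subsection{Openness}\label{ss:open}

\begin{prop}\label{prop:open}
Every $(\om,\lambda)\in\SHS_\eta(M)$ sufficiently $C^\infty$-close to
$(\bar\om,\bar\lambda)$ is split.
\end{prop}

\begin{proof}
{\bf Step 1: $\Psi$ and $\nu$ are closed. }
By Lemma~\ref{lem:vanish}, the functions $a$ and
$b:={\rm tr}(A|_V)/2m$ are constant and $d\lambda|_V=b\nu$. So
$\re\bigl((a-b)\Psi\bigr)=d\lambda-b\om$ is closed, and so is
$\re\Psi+\nu$. Since $a$ is not real, it follows that $d\Psi$, its
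complex conjugate and $d\nu$ are nonzero constant multiples of each
other.

These 3-forms vanish on $R$. Decompose them according to the three
types of covectors: complex linear on $E$, complex antilinear on $E$,
and in $V^*$. Locally $\Psi$ is a product of two 1-forms of the first
type, so each component of $d\Psi$ has a factor of the first type.
Likewise each component of its conjugate has a factor of the second
type, and each component of $d\nu$ has one of the third type. Hence
$d\nu$ is an invariant section of $\Lambda^2E^*\otimes V^*$. By
Lemma~\ref{lem:vanish}, $d\nu=0$ and $d\Psi=0$.

{\bf Step 2: cohomology. }
Using~\eqref{eq:LH}, write $[\Psi]=r[\beta]+\xi$ with $r\in\C$ and
$\xi\in H^2(P;\C)$. Here $r$ is close to $1+i\bar s$, so it is
nonzero. From $\Psi^2=0$ we get $2r[\beta]\xi=0$, so $\xi=0$. Then
$[\nu]=[\nu_0]+(1-\re r)[\beta]$, and $\nu^{m+1}=0$ gives $\re r=1$.
Finally $0=[d\lambda]=\re(ar)[\beta]+b[\nu_0]$ gives
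\begin{equation}\label{eq:coh}
   b=0,\qquad\re(ar)=0,\qquad[\Psi]=r[\beta],\qquad\re r=1 .
\end{equation}
In particular $V=\ker\lambda\cap\ker d\lambda$ is integrable.
Moreover, $\nu$ is a flat form for $\bar\pi$, and its holonomy is
trivial on $K$ by Lemma~\ref{lem:thurston}.

The foliation $\cF$ defined by $\Psi$ is tangent to $V\oplus\R R$. We
use local coordinates $(z,t,p)$ on product neighbourhoods, where
$\Psi=dz_1\wedge dz_2$, $R=\p_t$, and $p$ is constant on the leaves of
$\ker\nu$. The invariant line field $E^-$ is given by a continuous
function $l(z,p)\in\C P^1$.

{\bf Step 3: $l$ is holomorphic in $z$. }
For a smooth complex line field $L\subset E$, viewed locally as a map
to $\C P^1$, let $\cD L$ consist of its derivative along $R$ and the
antilinear part of its derivative along $E$. This is a tensor with
values in ${\rm Hom}(L,E/L)$, and it is natural under the flow. Pick
$L_0$ transverse to $E^+$ and put $L_n:=(\phi_{-n})_*L_0$. Then
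$L_n\to E^-$ uniformly. Let $\mu_n:=\|D\phi_n|_E\|$. Since the flow
preserves $\Psi$, pulling back by $\phi_n$ shrinks
${\rm Hom}(L_0,E/L_0)$ by a factor $O(\mu_n^{-2})$. Thus
$$
   |\cD L_n|\leq C\mu_n\cdot\mu_n^{-2}\longrightarrow0
$$
uniformly. So the antiholomorphic $z$-derivatives of $L_n$ tend to
zero uniformly, and by Weyl's lemma $l(\cdot,p)$ is holomorphic for
each $p$.

{\bf Step 4: $l$ is independent of $p$. }
Put $N':=K\backslash S\HH^3$. By Step 2, the connection $\ker\nu$
identifies $K\backslash\hat M$ with $N'\times T$, and the flow
preserves the projection $p$ to $T$.

Let $\cK\subset N'$ be compact and suppose that the forward orbit of
$x$ stays in $\cK\times T$. Let $\gamma$ be a path tangent to $V$
starting at $x$. The paths $\phi_t\circ\gamma$ are tangent to $V$ and
all have the same projection to $T$. Over a compact neighbourhood of
$\cK$ the map $dp|_V$ is uniformly bi-Lipschitz. So if $\gamma$ is
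shorter than a constant depending only on $\cK$, the paths
$\phi_t\circ\gamma$ have bounded length for $t\geq0$. The linear
holonomies of $\cF$ along them are then uniformly bounded, and they
intertwine the linearized flows at the two ends. As $E^-$ consists of
the vectors that decay in forward time, the holonomy along $\gamma$
preserves $E^-$. In coordinates, if $x=(z,t,p)$, then
\begin{equation}\label{eq:lp}
   l(z,p')=l(z,p)\qquad\text{for }|p'-p|<\eps,
\end{equation}
with $\eps>0$ depending only on $\cK$ and the chart.

The geodesic flow on $N'$ has a closed orbit with a transverse
homoclinic orbit. To see this, take $\gamma_1,\gamma_2\in K\setminus
\{1\}$ with different axes, and consider the geodesic from the
repelling fixed point of $\gamma_1$ to the $\gamma_2$-image of its
attracting fixed point. This configuration persists for the nearby
flow on each leaf $N'\times\{p\}$. By the inclination lemma,
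infinitely many disjoint pieces of the stable manifold accumulate on
the local stable manifold of the closed orbit, and their forward
orbits stay in one compact set. In a chart centred on the closed
orbit, every small complex disk in the $z$-space transverse to the
local stable manifold meets these pieces in a set with an accumulation
point. By Step 3, \eqref{eq:lp} therefore holds for all $z$ near the
centre.

So the open set of points near which $l$ is independent of $p$ meets
every leaf of $\ker\nu$. By the identity theorem it is a union of
leaves. Hence $E^-$ is holomorphic. Reversing time, so is $E^+$.

{\bf Step 5: the projection. }
Let $Z=\pm1$ on $E^\pm$. By (H1), $Z$ is $C^\infty$-close to $\bar Z$.
The function $\Om_Z/\Psi$ is invariant, hence constant, and it is
close to $1/(\bar s-i)\neq0$. By (H2) we get a developing map $D$
close to the one induced by $\bar\pi$, with monodromy close to
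$\pi_1(M)\to\Gamma\subset\PSL$. This monodromy is Zariski dense, so it
is trivial on the normal abelian subgroup $\pi_1(T)$.

By the Calabi--Weil theorem~\cite{We}, every homomorphism from a
cocompact lattice $\Gamma\subset\PSL$ to $\PSL$ that is close to the
inclusion is conjugate to it by an element close to the identity. So
we may assume that $D:\hat M\to Q$ is $\Gamma$-equivariant. By (H3) it
has a lift $\pi'$ close to $\bar\pi$.

The form $\Om:=\pi'^*\Om_0$ is a constant multiple of $\Psi$, and
$[\Om]=i[\beta]$. By~\eqref{eq:coh} we get $\Psi=(s-i)\Om$ and
$d\lambda=\kappa\re\Om$ with real constants $s,\kappa$ close to
$\bar s,\bar\kappa$. The closed form $\lambda-\kappa\pi'^*\alpha$ is
close to $\bar\pi^*\bar\sigma$. As $H^1(M)=H^1(N)$, it equals
$\pi'^*\sigma+df$ for a closed form $\sigma$ close to $\bar\sigma$.
Then $(\kappa\alpha+\sigma)(X)>0$, and Lemma~\ref{lem:slide} applies.
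\end{proof}

\subsection{Closedness}

\begin{prop}\label{prop:closed}
The split structures form a closed subset of $\SHS_\eta(M)$. On this
subset $\nu$ depends continuously on $(\om,\lambda)$.
\end{prop}

\begin{proof}
Let $(\om_j,\lambda_j)\to(\om,\lambda)$ in $\SHS_\eta(M)$, where
$(\om_j,\lambda_j)$ is split with data
$\pi_j,\nu_j,s_j,\kappa_j,\sigma_j$. We pass to subsequences freely.

{\bf Step 1: the eigenvalues stay apart. }
The Reeb flows satisfy $\|D\phi^j_t\|\leq e^{Ct}$ for $t\geq0$, with
$C>0$ independent of $j$. Along a geodesic of length $\ell$ the bundle
$E_j^+$ is stretched by $e^\ell$, up to a factor independent of
$\ell$. The Reeb time needed for this is the integral of
$\kappa_j\alpha+\sigma_j$. By the ergodic theorem,
\begin{equation}\label{eq:pos}
   \int_N(\kappa_j\alpha+\sigma_j)(X)\,d\mu\geq1/C
\end{equation}
for every $X$-invariant probability measure $\mu$. For the Liouville
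measure this says that $\kappa_j\geq1/C$. By~\eqref{eq:vol}, the
volume of $\lambda_j\wedge\om_j^{m+2}$ is a fixed multiple of
$\kappa_j(1+s_j^2)$. So we may assume that $\kappa_j\to\kappa>0$ and
$s_j\to s$.

Thus the eigenvalues $0$ and $\kappa_j/(s_j\pm i)$ of $A_j$ stay
apart. Hence $E_j$, $\nu_j$ and $\Om_j=\pi_j^*\Om_0$ converge in
$C^\infty$ to limits $E$, $\nu$ and $\Om$ determined by $A$, and
$$
   \om=\re\bigl((s-i)\Om\bigr)+\nu,\qquad d\lambda=\kappa\re\Om,
   \qquad\nu^{m+1}=0 .
$$
The form $\Om$ is as in Section~\ref{ss:hol}.

{\bf Step 2: the splittings do not degenerate. }
Let $Z_j=\pm1$ on $E_j^\pm$, and suppose that $\|Z_j\|_0\to\infty$. By
(H1), $Z_j/\|Z_j\|_0$ converges to a holomorphic endomorphism
$Z_\infty\not\equiv0$ with $Z_\infty^2=0$. It is invariant under the
limit flow and nonzero almost everywhere. We can write
$Z_\infty=\Om(v,\cdot)\,v$ for a continuous invariant section $v$ of
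$E$, defined up to sign. By Poincar\'e recurrence, $v$ has Lyapunov
exponent zero almost everywhere. Since the flow preserves $\Om$, all
exponents on $E$ vanish almost everywhere. That is,
$$
   \chi:=\inf_{t>0}\frac1t\int_M\log\|D\phi_t|_E\|\,d{\rm vol}=0,
$$
where vol is the normalized invariant volume.

On the other hand, $\chi$ is an infimum of continuous functions of the
structure, so $\chi\geq\limsup\chi_j$. The number $\chi_j$ is the mean
speed of the projected Reeb flow, which is $1/\kappa_j$. Hence
$\chi\geq1/\kappa>0$, a contradiction. So the $Z_j$ are bounded, and
by (H1) they converge to a holomorphic involution $Z$ with
$\Om_Z=\Om$.

{\bf Step 3: the projection. }
Let $D_j:\hat M\to Q$ be the equivariant map induced by $\pi_j$. By
(H2) there are $g_j\in\PSL$ such that $g_jD_j$ converges and
$g_j\gamma g_j^{-1}$ converges for each $\gamma\in\Gamma$. Since
$\Gamma$ is non-elementary, the $g_j$ are bounded. So $D_j$ converges
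to an equivariant map $D$. By (H3) there are lifts $\pi_j'\to\pi'$,
all homotopic to $\pi_0$, and $\pi'^*\Om_0=\Om$.

The closed forms $\lambda_j-\kappa_j\pi_j'^*\alpha$ represent
$\pi_0^*[\sigma_j]$ and converge to $\lambda-\kappa\pi'^*\alpha$. So
$[\sigma_j]$ converges to a class $[\sigma]$, and~\eqref{eq:pos} holds
for $\kappa\alpha+\sigma$ and all $\mu$. After averaging $\sigma$
under the geodesic flow over a long time interval, we thus have
$(\kappa\alpha+\sigma)(X)>0$ pointwise. Now Lemma~\ref{lem:slide}
shows that $(\om,\lambda)$ is split.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{prop}\label{prop:path}
Let $(\om^t,\lambda^t)$, $t\in[0,1]$, be a continuous path in
$\SHS_\eta(M)$ starting at $(\om_e,\lambda)$. Then each
$(\om^t,\lambda^t)$ is split, and its holonomy is symplectically
conjugate to an element of $\cR_e$.
\end{prop}

\begin{proof}
Call $t$ {\em good} if the conclusion holds for it. Suppose that the
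structures are split for all $t$ in a sufficiently short interval $J$
containing $t_0$, and let $\pi$ be the projection at $t_0$, with fibre
$F$. The forms $\nu^t$ are then a continuous family of cohomologous
flat forms for $\pi$. By Moser's argument on $F$, their holonomies
form a continuous path of actions on $(F,\nu^{t_0})$.

If one $t\in J$ is good, we use it to identify $(F,\nu^{t_0})$ with
$(T,\om_T)$. Let $\gamma\in\Gamma$ act trivially on $H_1(T)$.
Formula~\eqref{eq:flux}, applied to the single loop $\gamma$ and an
arbitrary 1-cycle, shows that $\rot$ of its holonomy is locally
constant on $J$. So the path of actions lies in $\cR_e$, and all of
$J$ is good.

Together with Proposition~\ref{prop:open}, this shows that the set of
good $t$ is open. Together with Proposition~\ref{prop:closed}, it
shows that $t_0$ is good if all $t<t_0$ are. Since $0$ is good, the
proposition follows.
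\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $m\geq1$, Section~\ref{sec:split} provides a manifold $M$ of
dimension $2m+5$ and a continuous family
$(\om_e,\lambda)\in\SHS_\eta(M)$. The $\om_e$ are all close to
$\om_0$, so linear interpolation joins them through cohomologous HS.
If a continuous path in $\SHS_\eta(M)$ joins $(\om_e,\lambda)$ to
$(\om_{e'},\lambda)$, then by Proposition~\ref{prop:path} the action
$\rho_{e'}$ is conjugate to an element of $\cR_e$. Hence $e=e'$ by
Proposition~\ref{prop:actions}(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (a) holds because every nonempty open subset of $\{0,1\}^\N$ has
the cardinality of the continuum. For (b), note that an isotopy of $M$
induces a stable homotopy, and that $M$ has only countably many
isotopy classes of diffeomorphisms.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyp}]
Consider $(-\eps,\eps)\times M$ with the symplectic form
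$\om_0+d(r\lambda)$. By Hodge theory, $\om_e=\om_0+d\mu_e$ with
$\mu_e$ small and continuous in $e$. Let $\psi(r)$ be a cutoff
function equal to $1$ near $0$. Moser's argument for the forms
$\om_0+d(r\lambda)+t\,d(\psi\mu_e)$ gives embeddings of $M$, isotopic
to the zero section and continuous in $e$, which induce the forms
$\om_e$.

Suppose that the hypersurfaces for $e$ and $e'$ are joined by an
isotopy with a continuous family of stabilizing forms. The stabilizing
forms of a given HS form a convex set. So we obtain a continuous path
in $\SHS_\eta(M)$ from $(\om_e,\lambda)$ to $f^*(\om_{e'},\lambda)$,
for a diffeomorphism $f$ homotopic to the identity. The latter
structure is split with holonomy conjugate to $\rho_{e'}$. As before,
it follows that $e=e'$.
\end{proof}

\end{document}
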